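\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\win}[1]{\langle #1\rangle}

\title{Log-concavity of matroid $h$-vectors and the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Berget--Spink--Tseng inequality, a sharp form
of log-concavity for the $h$-vector of an arbitrary matroid complex. The
inequality comes from an explicit quadratic form, a sum over flats weighted by
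the M\"obius function, and a short induction shows that this form has at most
one positive eigenvalue. No Chow rings, fans or mixed volumes are used.
\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid $M$ on a ground set $E$ form a simplicial
complex, whose $h$-vector is given by
\[
\sum_{i}h_ix^{\rk(M)-i}=\sum_{I\text{ independent}}(x-1)^{\rk(M)-|I|}.
\]
Dawson \cite{Daw84} conjectured that this sequence is log-concave. Huh
\cite{Huh15} proved the conjecture for matroids realizable in characteristic
$0$. The general case is due independently to Ardila, Denham and Huh
\cite{ADH23} and to Berget, Spink and Tseng \cite{BST23}, and a further proof
appears in \cite{BEST23}. Our purpose is to give a simple proof of the following
stronger statement, in which $\crk(M)=|E|-\rk(M)$.

\begin{thm}[{\cite[Theorem 1.2]{BST23}}]\label{thm:main}
If $M$ is any matroid with $\crk(M)\ge 2$, then for all $i$ its $h$-vector
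satisfies
\[
h_i^2-h_{i-1}h_{i+1}\ge\frac{1}{\crk(M)-1}(h_i-h_{i-1})(h_{i+1}-h_i).
\]
Moreover, $h_i^2\ge h_{i-1}h_{i+1}$ holds for matroids of every corank.
\end{thm}

The proof in \cite{BST23} rests on two substantial inputs.
\begin{enumerate}
\item The mixed Hodge--Riemann relations of Adiprasito, Huh and Katz
\cite{AHK18} for the Chow ring of a matroid.
\item A formula for the degrees of products of hypersimplex classes in that
ring, in terms of the Tutte polynomial and mixed Eulerian numbers.
\end{enumerate}
Both have since been simplified. Br\"and\'en and Leake \cite{BL23} and Ross
\cite{Ros23} gave elementary proofs of the degree one part of (1), and Katz and
Kutler \cite{KK23} derived (2) by deletion and contraction in the Chow ring.
Combining these gives the shortest earlier route to Theorem~\ref{thm:main} that
we know. It still requires constructing the degree map or volume polynomial,
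proving its signature property on a cone of convex classes, and then computing
the intersection numbers.

Among related recent results, B\'ona \cite{Bon26} gave an elementary proof of
log-concavity for parking functions, which is Dawson's conjecture for the cocycle
matroid of a complete graph. Gao and Yuan \cite{GY26} used the
Alexandrov--Fenchel inequality to prove the analogue of Theorem~\ref{thm:main}
for a different polynomial, attached to real vector configurations.

\subsection{A quadratic form from the lattice of flats}
We replace (1) by the following statement, where $\mu$ is the M\"obius function
of the lattice of flats.

\begin{thm}\label{thm:formintro}
Let $M$ be a loopless matroid of rank $d\ge3$ on $E$, and let $a\in\mathbb Z$.
Then the quadratic form
\[
\sum_{\substack{G\text{ a flat}\\ |G|\ge a+d-2}}\mu(G,E)\binom{|G|-a-1}{d-3}
\Big(z+\sum_{e\in G}z_e\Big)^2
\]
in the variables $z$ and $(z_e)_{e\in E}$ has at most one positive eigenvalue.
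\end{thm}

The point is that this small family of forms supports an induction by itself. The
form for $(M,a)$ is controlled by the form for $(M,a+1)$ together with the forms
for the contractions of $M$ by rank one flats. In rank $3$, a linear substitution
turns it into one square minus a sum of squares. Input (2) is replaced by the
binomial series and an identity for binomial coefficients. Apart from the
spectral theorem and textbook facts about matroids, everything we use is proved
below.

\begin{rmk}
We record the origin of the ideas that we borrow.
\begin{enumerate}
\item Our functions $\gamma_t$ and one-window sums are modeled on the
hypersimplex classes and one-window Minkowski weights of \cite{BST23}.
Lemma~\ref{lem:widen} mirrors a multiplication rule from
\cite[Section 7.2]{BST23}, and the $2\times2$ determinant in our last step is the
one used in \cite[Theorem 11.1]{BST23}.
\item Lemma~\ref{lem:local} is the Bochner argument of Shenfeld and van Handel
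\cite{SvH19}. Variants of it appear in \cite{Opp18,CKMS19,CP22,BL23}. Induction
through contractions and one extra direction is also the pattern of the proofs of
Mason's conjecture in \cite{ALOV24,BH20,CP22}.
\item The shape of the sum in Theorem~\ref{thm:formintro} was suggested by the
Duistermaat--Heckman measure \cite{DH82} of the scaling action on the closure of
a linear space in a product of lines \cite{AB16}. This geometry plays no part in
the proof.
\end{enumerate}
\end{rmk}

\subsection*{Organization}
Sections~\ref{sec:matroids} and~\ref{sec:hyperbolic} contain the background on
matroids and on bilinear forms. In Section~\ref{sec:windows} we define one-window
sums and relate them to the Tutte polynomial. We prove
Theorem~\ref{thm:formintro} in Section~\ref{sec:induction}, and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:logconcave}.

\section{Matroids and Tutte polynomials}\label{sec:matroids}

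Unless stated otherwise, $M$ is a loopless matroid of rank $d$ on a set $E$ of
size $n$. The letters $F,G$ denote flats, and $P,P'$ denote \emph{points}, that
is, flats of rank one. The points partition $E$. The contraction $M/F$ is
loopless of rank $d-\rk(F)$, and its flats are the sets $G\setminus F$ with
$G\supseteq F$.

We abbreviate $\mu(G,E)$ to $\mu(G)$. These integers are determined by
\begin{equation}\label{eq:mobius}
\sum_{G\supseteq F}\mu(G)=\begin{cases}1&F=E,\\0&F\ne E.\end{cases}
\end{equation}
Thus $\mu(E)=1$, and $\mu(G)=-1$ if $\rk(G)=d-1$. For $G\supseteq F$, the value
$\mu(G)$ is unchanged on passing to $M/F$.

The Tutte polynomial of any matroid of rank $d$ on $E$ is
\[
T_M(x,y)=\sum_{S\subseteq E}(x-1)^{d-\rk(S)}(y-1)^{|S|-\rk(S)}.
\]
We use the following standard facts \cite{BO92}. Its coefficients are
nonnegative, deleting a loop divides it by $y$, the dual matroid has
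$T_{M^*}(x,y)=T_M(y,x)$, and $T_M=T_{M\setminus e}+T_{M/e}$ when $e$ is neither a
loop nor a coloop. For $k\in\mathbb Z$ put
\[
c_k=c_k(M)=[y^k]\,T_M(1,y).
\]
The next lemma is classical. Its identity is a specialization of Crapo's
coboundary formula \cite{Cra69}.

\begin{lem}\label{lem:tutte}
We have $c_k>0$ for $0\le k\le n-d$, and $c_k=0$ otherwise. Furthermore,
\begin{equation}\label{eq:crapo}
\sum_G\mu(G)y^{|G|}=(y-1)^d\,T_M(1,y).
\end{equation}
\end{lem}

\begin{proof}
The polynomial $T_M(1,y)=\sum_{S\text{ spanning}}(y-1)^{|S|-d}$ is monic of
degree $n-d$. If $0\le k<n-d$, choose $e$ outside some basis. Then
$c_k(M)\ge c_k(M\setminus e)>0$ by induction on $n$.

For \eqref{eq:crapo}, substitute $y^{|G|}=\sum_{S\subseteq G}(y-1)^{|S|}$. By
\eqref{eq:mobius} applied to the closure of $S$, the total weight of $S$ is $1$
if $S$ is spanning and $0$ otherwise.
\end{proof}

\section{Hyperbolic forms}\label{sec:hyperbolic}

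\begin{defn}
A symmetric bilinear form $Q$ on a finite-dimensional real vector space is
\emph{hyperbolic} if it has at most one positive eigenvalue, counted with
multiplicity. Equivalently, $Q$ is not positive definite on any two-dimensional
subspace.
\end{defn}

Positive multiples, limits and linear pullbacks of hyperbolic forms are
hyperbolic. A hyperbolic form satisfies
\begin{equation}\label{eq:rcs}
Q(w,w)\,Q(\varphi,\varphi)\le Q(w,\varphi)^2\qquad\text{whenever }Q(w,w)>0,
\end{equation}
since otherwise the Gram matrix of $w,\varphi$ would be positive definite.

\begin{lem}\label{lem:local}
Let $C$ be a symmetric trilinear form on a real vector space spanned by
$v_0,\ldots,v_m$, and let $w=v_0+\cdots+v_m$. Suppose that
\begin{enumerate}
\item $C(v_i,\cdot,\cdot)$ is hyperbolic for all $i$,
\item $C(v_i,w,w)>0$ for all $i$, and
\item $C(v_i,v_j,w)\ge0$ for all $i<j$, with strict inequality when $i=0$.
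\end{enumerate}
Then $C(w,\cdot,\cdot)$ is hyperbolic.
\end{lem}

\begin{proof}
Let $A$ be the matrix with entries $A_{ij}=C(v_i,v_j,w)$, and let $D$ be the
diagonal matrix of its row sums $D_i=C(v_i,w,w)>0$. The matrix $A$ is congruent
to $D^{-1/2}AD^{-1/2}$, which is similar to $D^{-1}A$. So it is enough to show
that if $Az=\lambda Dz$ with $\lambda>0$ and $z\neq0$, then all coordinates of
$z$ are equal.

Put $\varphi=\sum z_iv_i$, so that $C(v_i,w,\varphi)=\lambda D_iz_i$. Applying
\eqref{eq:rcs} to each form $C(v_i,\cdot,\cdot)$ gives
\[
\lambda\sum_iD_iz_i^2=C(w,\varphi,\varphi)=\sum_iC(v_i,\varphi,\varphi)
\le\lambda^2\sum_iD_iz_i^2.
\]
Hence $\lambda\ge1$, and therefore
\[
\sum_{i<j}A_{ij}(z_i-z_j)^2=z^{\mathsf T}(D-A)z=(1-\lambda)\sum_iD_iz_i^2\le0.
\]
By (3), this forces $z_j=z_0$ for all $j$.
\end{proof}

\section{The functions $\gamma_t$ and one-window sums}\label{sec:windows}

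We work with real functions on the set of flats, multiplied pointwise. For
$t\in\mathbb R$ and a flat $F$, define
\[
\gamma_t(G)=|G|-t,\qquad
u_F(G)=\begin{cases}1&G\supseteq F,\\0&\text{otherwise.}\end{cases}
\]
Then $u_\emptyset=1$ and $\gamma_0=\sum_P|P|\,u_P$. Also
$u_Fu_{F'}=u_{F\vee F'}$, where $F\vee F'$ is the closure of $F\cup F'$.

\begin{defn}
For integers $a<b$, the \emph{one-window sum} of a function $f$ with window
$[a,b]$ is
\[
\win{f}_{a,b}=\win{f}^M_{a,b}
=\sum_{G:\,|G|\ge b}\mu(G)\binom{|G|-a-1}{b-a-1}f(G).
\]
\end{defn}

Write $f/F$ for the function $G\setminus F\mapsto f(G)$ on the flats of $M/F$.
Directly from the definition,
\begin{equation}\label{eq:contract}
\win{u_Ff}^M_{a,b}=\win{f/F}^{M/F}_{a-|F|,\,b-|F|}.
\end{equation}
Multiplying by $\gamma_t$ has the effect of widening the window.

\begin{lem}\label{lem:widen}
For every function $f$ and every $t\in\mathbb R$,
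\[
\win{\gamma_tf}_{a,b}=(b-t)\win{f}_{a-1,b}+(t-a)\win{f}_{a,b+1}.
\]
\end{lem}

\begin{proof}
Both sides are affine in $t$, so it suffices to check $t=a$ and $t=b$. These
cases hold term by term, because for $g\ge b$ we have
\begin{align*}
(g-a)\binom{g-a-1}{b-a-1}&=(b-a)\binom{g-a}{b-a},\\
(g-b)\binom{g-a-1}{b-a-1}&=(b-a)\binom{g-a-1}{b-a},
\end{align*}
and the second line vanishes when $g=b$.
\end{proof}

\begin{lem}\label{lem:values}
Let $F$ be a flat and let $a<b$ be integers such that $j=\rk(M/F)-(b-a)$ is
nonnegative. Then
\begin{equation}\label{eq:values}
\win{u_F}_{a,b}=[y^{a-|F|}]\,(y-1)^j\,T_{M/F}(1,y).
\end{equation}
In particular $\win{1}_{k,k+d}=c_k$ when $d\ge1$, and the following hold.
\begin{enumerate}
\item If $|F|>a$, then $\win{u_F}_{a,b}=0$.
\item If $a<t<b$, then $\win{u_F\gamma_t^j}_{a,b}\ge0$. The inequality is strict
if $|F|\le a$ and $b\le n$.
\end{enumerate}
\end{lem}

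\begin{proof}
By \eqref{eq:contract}, it suffices to prove \eqref{eq:values} for $F=\emptyset$.
Divide \eqref{eq:crapo} by $(y-1)^{b-a}$ and take the coefficient of $y^a$, using
the expansion in descending powers
\[
\frac{y^g}{(y-1)^{b-a}}=\sum_{i\ge0}\binom{b-a-1+i}{b-a-1}y^{a+g-b-i}.
\]
The coefficient of $y^a$ here is $\binom{g-a-1}{b-a-1}$ if $g\ge b$ and $0$
otherwise. This proves \eqref{eq:values}, and (1) is immediate.

For (2), apply Lemma~\ref{lem:widen} $j$ times. Since $t$ stays in the interior
of every window that arises, we get a combination with strictly positive
coefficients of all the numbers $\win{u_F}_{a',b'}$ for which
$[a',b']\supseteq[a,b]$ has length $\rk(M/F)$. By \eqref{eq:values}, such a
number equals $c_{a'-|F|}(M/F)$. By Lemma~\ref{lem:tutte} it is nonnegative, and
it is positive when $[a',b']\subseteq[|F|,n]$. The interval $[|F|,n]$ has length
at least $\rk(M/F)$, so if it contains $[a,b]$ then it contains one of the
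windows $[a',b']$.
\end{proof}

\section{Hyperbolicity of one-window sums}\label{sec:induction}

Let $V=V(M)$ be the span of $1$ and the functions $u_P$. This is the space of
functions $G\mapsto z+\sum_{e\in G}z_e$, and it contains every $\gamma_t$.

\begin{thm}[Theorem~\ref{thm:formintro}]\label{thm:form}
Let $d\ge3$, $a\in\mathbb Z$ and $b=a+d-2$. Then the form
$Q_a(\varphi,\psi)=\win{\varphi\psi}_{a,b}$ on $V$ is hyperbolic.
\end{thm}

\begin{proof}
A product of $s$ elements of $V$ is a linear combination of functions $u_F$ with
$\rk(F)\le s$, and if one factor is $u_P$ then we may take every $F$ to contain
$P$. This lets us apply Lemma~\ref{lem:values}(1) to such products. In
particular, $Q_a=0$ if $a<0$. If $b\ge n$, then only the flat $E$ can contribute,
so $Q_a$ has rank at most one. We may therefore assume that $a\ge 0$ and $b<n$.
We use induction on $d$ and, for fixed $M$, descending induction on $a$.

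\smallskip
\noindent\emph{The case $d=3$.}
Here $Q_a(\varphi,\varphi)=\sum_{|G|>a}\mu(G)\varphi(G)^2$. If $|P|>a$, then
$Q_a(u_P,\cdot)=0$ by Lemma~\ref{lem:values}(1). The function
$\varphi'=\varphi-\sum_{|P|>a}\varphi(P)u_P$ vanishes at every such point, and
the empty flat does not occur in the sum. Hence
\[
Q_a(\varphi,\varphi)=Q_a(\varphi',\varphi')
=\varphi'(E)^2-\sum_{\rk(G)=2,\ |G|>a}\varphi'(G)^2.
\]
This is nonpositive on the kernel of the linear functional
$\varphi\mapsto\varphi'(E)$, so $Q_a$ is hyperbolic.

\smallskip
\noindent\emph{The case $d\ge4$.}
Consider the trilinear form
$C(\varphi,\psi,\chi)=\win{\varphi\psi\chi}_{a+1,b}$ on $V$. By
Lemma~\ref{lem:widen},
\begin{equation}\label{eq:ends}
C(\gamma_{a+1},\cdot,\cdot)=(d-3)Q_a,\qquad
C(\gamma_b,\cdot,\cdot)=(d-3)Q_{a+1}.
\end{equation}
It suffices to show that $C(\gamma_t,\cdot,\cdot)$ is hyperbolic for $a+1<t<b$,
since we can then let $t\to a+1$. We apply Lemma~\ref{lem:local} to the
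decomposition
\[
\gamma_t=\frac tb\,\gamma_b+\sum_P\Big(1-\frac tb\Big)|P|\,u_P,
\]
with the first summand as $v_0$. All the coefficients are positive, and the
summands span $V$ because $b\neq0$. If $|P|>a+1$, then $C(u_P,\cdot,\cdot)=0$ by
Lemma~\ref{lem:values}(1). We pass to the quotient of $V$ by these $u_P$, so that
only the points with $|P|\le a+1$ remain.

We first check hypothesis (1). The form $C(\gamma_b,\cdot,\cdot)$ is hyperbolic
by \eqref{eq:ends} and the induction on $a$. By \eqref{eq:contract}, the form
$C(u_P,\cdot,\cdot)$ is the pullback of the form $Q_{a+1-|P|}$ of $M/P$ along the
linear map $V(M)\to V(M/P)$, $\varphi\mapsto\varphi/P$. So it is hyperbolic by
the induction on $d$.

Hypotheses (2) and (3) are four instances of Lemma~\ref{lem:values}(2). Since
$|P|\le a+1$ and $b+1\le n$, we have
\begin{align*}
C(\gamma_b,\gamma_t,\gamma_t)&=(d-3)\win{\gamma_t^2}_{a+1,b+1}>0,\\
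C(u_P,\gamma_t,\gamma_t)&=\win{u_P\gamma_t^2}_{a+1,b}>0,\\
C(\gamma_b,u_P,\gamma_t)&=(d-3)\win{u_P\gamma_t}_{a+1,b+1}>0,\\
C(u_P,u_{P'},\gamma_t)&=\win{u_{P\vee P'}\gamma_t}_{a+1,b}\ge0
\qquad\text{for }P\ne P'.\qedhere
\end{align*}
\end{proof}

\section{Log-concavity statements}\label{sec:logconcave}

We first prove the inequalities for the coefficients of $T_M(1,y)$, and then
dualize.

\begin{thm}\label{thm:coefficients}
Let $M$ be a loopless matroid of rank $d$, and let $k\in\mathbb Z$. Then
$c_k^2\ge c_{k-1}c_{k+1}$, and if $d\ge2$ then
\begin{equation}\label{eq:strong}
d\,c_k^2\ge c_k(c_{k-1}+c_{k+1})+(d-2)c_{k-1}c_{k+1}.
\end{equation}
\end{thm}

\begin{proof}
If $c_k=0$, then $c_{k-1}c_{k+1}=0$ by Lemma~\ref{lem:tutte} and both claims
hold. So assume that $c_k>0$, that is, $0\le k\le n-d$. If $d\le1$, then
$T_M(1,y)$ is $1$ or $1+y+\cdots+y^{n-1}$, and log-concavity is clear.

If $d=2$, then $0<k+1<n$, so every flat of size $k+1$ is a point and has
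$\mu=-1$. The coefficient of $y^{k+1}$ in \eqref{eq:crapo} now gives
$c_{k-1}-2c_k+c_{k+1}\le0$, which implies \eqref{eq:strong}.

If $d\ge3$, take $a=k+1$ and $b=k+d-1$. Applying Lemma~\ref{lem:widen} twice and
using $\win{1}_{i,i+d}=c_i$, we find
\begin{alignat*}{2}
Q_a(\gamma_a,\gamma_a)&=(d-2)\win{\gamma_a}_{a-1,b}
 &&=(d-2)\big((d-2)c_{k-1}+c_k\big),\\
Q_a(\gamma_a,\gamma_b)&=(d-2)\win{\gamma_b}_{a-1,b}
 &&=(d-2)(d-1)c_k,\\
Q_a(\gamma_b,\gamma_b)&=(d-2)\win{\gamma_b}_{a,b+1}
 &&=(d-2)\big(c_k+(d-2)c_{k+1}\big).
\end{alignat*}
By Theorem~\ref{thm:form} and \eqref{eq:rcs},
\[
\big((d-2)c_{k-1}+c_k\big)\big(c_k+(d-2)c_{k+1}\big)\le(d-1)^2c_k^2.
\]
Subtracting $c_k^2$ and dividing by $d-2$ gives \eqref{eq:strong}.

Finally, let $d\ge2$ and $g=\sqrt{c_{k-1}c_{k+1}}$. Since $c_{k-1}+c_{k+1}\ge2g$,
inequality \eqref{eq:strong} gives $d\,c_k^2\ge2c_kg+(d-2)g^2$, which forces
$g\le c_k$.
\end{proof}

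\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be an arbitrary matroid. Suppose that $M^*$ has $\ell$ loops, and let $N$
be the loopless matroid obtained by deleting them. It has rank $d=\crk(M)$, and
\[
\sum_ih_iy^{\rk(M)-i}=T_M(y,1)=T_{M^*}(1,y)=y^\ell\,T_N(1,y).
\]
Thus $h_i=c_{\rk(M)-\ell-i}(N)$. By Theorem~\ref{thm:coefficients} the $h$-vector
is log-concave, and for $d\ge2$ we have
\begin{multline*}
(d-1)(h_i^2-h_{i-1}h_{i+1})-(h_i-h_{i-1})(h_{i+1}-h_i)\\
=d\,h_i^2-h_i(h_{i-1}+h_{i+1})-(d-2)h_{i-1}h_{i+1}\ge0.
\end{multline*}
Dividing by $d-1=\crk(M)-1$ completes the proof.
\end{proof}

\begin{exmp}
Let $M$ be a uniform matroid of rank $d\ge3$, and let $k\ge1$. No flat other than
$E$ has size at least $k+d-1$, so $Q_{k+1}$ has rank at most one. Hence
\eqref{eq:strong} is an equality for these matroids.
\end{exmp}

\end{document}
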